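\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{When do invariant measures force mean sensitivity?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37A05, 37A25, 37B10}
\keywords{Mean sensitivity, Banach-mean sensitivity, rigidity, uniform rigidity, unique ergodicity, topological model}

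\begin{abstract}
Garc\'ia-Ramos, Li and Zhang proved that a uniquely ergodic, topologically mixing system of positive entropy is mean sensitive, and asked whether transitivity can replace mixing. We show that it can, and that neither unique ergodicity nor entropy is needed: a transitive system with no rigid ergodic measure is mean sensitive, and so is a weakly mixing system with no fixed point. Both conditions are optimal. We also prove that every non-periodic ergodic rigid system has a strictly ergodic, topologically weakly mixing, uniformly rigid model.

As applications, an ergodic system is non-rigid if and only if all its transitive uniquely ergodic models are mean sensitive, if and only if they are all sensitive; and every $E$-system is either Banach-mean sensitive or Banach-mean equicontinuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \textit{topological dynamical system} (\textit{t.d.s.}) $(X,T)$ we mean a continuous self-map $T$ of a compact metric space $(X,d)$. It is \textit{sensitive} if, for some $\delta>0$, each non-empty open set contains two points whose orbits are more than $\delta$ apart at some time. Li, Tu and Ye \cite{LTY} and Garc\'ia-Ramos \cite{GR} asked instead that the orbits be apart on average. Put
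\[
\overline d(x,y)=\limsup_{N\to\infty}\frac1N\sum_{i=0}^{N-1}d(T^ix,T^iy),\qquad
\widehat d(x,y)=\limsup_{N\to\infty}\,\sup_{M\ge0}\frac1N\sum_{i=M}^{M+N-1}d(T^ix,T^iy).
\]

\begin{de}
A t.d.s. is \textit{mean sensitive} (resp. \textit{Banach-mean sensitive}) if, for some $\delta>0$, each non-empty open set has $\overline d$-diameter (resp. $\widehat d$-diameter) greater than $\delta$.
\end{de}

Minimal systems of positive entropy are mean sensitive \cite{LTY,GR}. Transitive systems of positive entropy need not be \cite{LTY}, even if they are Devaney chaotic \cite{GLZ}. In fact Jie Li \cite{Li} embedded an arbitrary t.d.s. in a transitive system that has the same entropy and is not mean sensitive. In the positive direction, Garc\'ia-Ramos, Li and Zhang \cite[Theorem 1.5]{GLZ} showed that each of the following implies mean sensitivity:
\begin{itemize}
\item topological mixing, unique ergodicity and positive entropy together;
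\item minimality and topological weak mixing, for a non-trivial system.
\end{itemize}
In \cite[Section 5]{GLZ} they asked whether mixing can be relaxed to transitivity, or at least to weak mixing, in the first statement.

The answer is yes, and the property that matters is rigidity. An invariant probability measure $\mu$ is \textit{rigid along} an increasing sequence $\{n_k\}\subset\N$ if $f\circ T^{n_k}\to f$ in $L^2(\mu)$ for all $f\in L^2(\mu)$. It is \textit{rigid} if such a sequence exists. Rigid measures have zero entropy, and many measures of zero entropy, such as the non-trivial mixing ones, are not rigid. Our first theorem contains both statements above.

\begin{thm}\label{thm:main}
Each of the following conditions implies that a t.d.s. is mean sensitive:
\begin{enumerate}
\item it is transitive and none of its ergodic measures is rigid;
\item it is weakly mixing and has no fixed point.
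\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ue}
Let $(X,T)$ be a transitive t.d.s. with a unique invariant measure $\mu$.
\begin{enumerate}
\item If $\mu$ is not rigid, in particular if $(X,T)$ has positive topological entropy, then $(X,T)$ is mean sensitive.
\item If $(X,T)$ is weakly mixing, then it is mean sensitive if and only if $\mu$ is not a point mass.
\end{enumerate}
\end{cor}

The proof is short, and most of the paper is spent on converses. Call $(X,T)$ an \textit{enlargement} of $(Y,S)$ if $X$ has a subsystem conjugate to $Y$ that carries every invariant measure of $X$. Thus $X$ and $Y$ have the same invariant measures, the same entropy and the same fixed points. The next result shows that the hypotheses of Theorem \ref{thm:main} on measures and on fixed points cannot be weakened at all.

\begin{thm}\label{thm:sharp}
Let $(Y,S)$ be any t.d.s.
\begin{enumerate}
\item $Y$ has a transitive enlargement that is not mean sensitive if and only if $Y$ has a rigid ergodic measure.
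\item $Y$ has a weakly mixing enlargement that is not mean sensitive if and only if $Y$ has a fixed point. In that case the enlargement can be taken mixing.
\end{enumerate}
\end{thm}

Rigidity has a topological counterpart, due to Glasner and Maon \cite{GM}: a t.d.s. is \textit{uniformly rigid along} $\{n_k\}$ if $T^{n_k}$ tends uniformly to the identity. Every ergodic system has a strictly ergodic model, by the Jewett--Krieger theorem \cite{Jew,Kri}. Every non-periodic ergodic rigid system has a uniformly rigid, topologically weakly mixing model, by a theorem of Donoso and Shao \cite{DS} which asserts neither minimality nor unique ergodicity. We show that one model can have all these properties.

\begin{thm}\label{thm:model}
Let $(X,\mathcal X,\mu,T)$ be an invertible, non-periodic, ergodic system that is rigid along a given sequence. Then it has a model that is minimal, uniquely ergodic, topologically weakly mixing, and uniformly rigid along a subsequence of that sequence.
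\end{thm}

We give applications in two areas: (1) sensitivity of topological models and (2) equicontinuity/sensitivity dichotomies.

\medskip
For models, Theorem \ref{thm:model} yields the strongest possible converse to Corollary \ref{cor:ue}(1). When the measure is rigid, even ordinary sensitivity can fail.

\begin{thm}\label{thm:char}
For an invertible ergodic system the following are equivalent:
\begin{enumerate}
\item it is not rigid;
\item all its transitive uniquely ergodic models are mean sensitive;
\item all its transitive uniquely ergodic models are sensitive.
\end{enumerate}
\end{thm}

For dichotomies, recall that an \textit{$E$-system} is a transitive t.d.s. having an invariant measure of full support. An $E$-system may be neither mean sensitive nor mean equicontinuous \cite{GLZ}. At the end of \cite[Section 4]{GLZ} the Banach-mean dichotomy is proved for transitive systems with dense minimal points, and the Banach-mean and diam-mean dichotomies are conjectured to fail for $E$-systems. We disprove the Banach-mean half of this conjecture; the diam-mean half is not treated here.

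\begin{thm}\label{thm:E}
Let $(X,T)$ be a transitive t.d.s. that is not Banach-mean sensitive.
\begin{enumerate}
\item All its invariant measures are rigid along a common sequence.
\item If it is an $E$-system, then it is minimal, uniquely ergodic and Banach-mean equicontinuous.
\end{enumerate}
\end{thm}

Part (1) strengthens the result of \cite{LTY} that such systems have zero entropy.

\section{Preliminaries}

We write $\Z_+$ for the non-negative integers and $\N$ for the positive integers. All measures are probability measures.

\medskip\textbf{$\bullet$ Topological dynamics}\medskip

For $U,V\subset X$ let $N(U,V)=\{n\in\N\colon U\cap T^{-n}V\neq\emptyset\}$. A t.d.s. is \textit{transitive} if $N(U,V)$ is non-empty for all non-empty open $U,V$, and \textit{mixing} if these sets are cofinite. It is \textit{weakly mixing} if $(X\times X,T\times T)$ is transitive. In a transitive system the sets $N(U,V)$ are infinite, $T$ is onto, and the points with dense forward orbit, called \textit{transitive points}, are residual. The closure of the forward orbit of a recurrent point is transitive.

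A t.d.s. is \textit{strictly ergodic} if it is minimal and uniquely ergodic. A uniquely ergodic system whose measure has full support is minimal. A minimal homeomorphism with no non-constant continuous eigenfunction is weakly mixing \cite{KR}.

Both $\overline d$ and $\widehat d$ are pseudometrics, and $\overline d(Tx,Ty)=\overline d(x,y)$. A t.d.s. is \textit{Banach-mean equicontinuous} if $\widehat d(x,y)\to0$ as $d(x,y)\to0$. A minimal t.d.s. is either Banach-mean equicontinuous or Banach-mean sensitive \cite[Proposition 6.1]{LTY}.

\medskip\textbf{$\bullet$ Rigidity and models}\medskip

For an invariant measure $\mu$ of a t.d.s. set
\[
r_\mu(n)=\int d(x,T^nx)\,d\mu(x).
\]
Then $\mu$ is rigid along $\{n_k\}$ if and only if $r_\mu(n_k)\to0$. For one direction use the density of Lipschitz functions in $L^2(\mu)$. For the other, apply rigidity to the functions $d(\cdot,x_j)$, where $\{x_j\}$ is a fine finite net.

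Measure preserving systems act on standard probability spaces. A \textit{model} of such a system is a t.d.s. with an invariant measure that is isomorphic to it. An invertible ergodic system is either a finite cycle or non-periodic. In the second case Alpern's lemma \cite{Alp} gives, for each $N\in\N$, a set whose first return time takes exactly the values $N$ and $N+1$, each on a set of positive measure. For the other standard facts of ergodic theory used below see \cite{Wal}.

\part{Main results}

\section{Conditions that imply mean sensitivity}\label{sect:positive}

Glasner and Weiss \cite{GW} showed that a transitive non-sensitive system is uniformly rigid. The next lemma is an averaged form of their argument. The device of comparing two points on one generic orbit also appears in \cite[Lemma 5.2]{GLZ}.

\begin{lem}\label{lem:return}
Let $x$ be a transitive point of $(X,T)$, and let $\nu$ be a weak$^*$ limit point of the measures $\frac1N\sum_{i<N}\delta_{T^ix}$. If $U$ is open and $n\in N(U,U)$, then $r_\nu(n)$ is at most the $\overline d$-diameter of $U$.
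\end{lem}

\begin{proof}
The non-empty open set $U\cap T^{-n}U$ contains some $T^mx$. Thus $T^mx$ and $T^{m+n}x$ both lie in $U$. Since $y\mapsto d(y,T^ny)$ is continuous,
\[
r_\nu(n)\le\overline d(x,T^nx)=\overline d(T^mx,T^{m+n}x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(X,T)$ is transitive and not mean sensitive. There are non-empty open sets $U_k$ of $\overline d$-diameter at most $2^{-k}$. Fix an invariant measure $\nu$ as in Lemma \ref{lem:return}.

(1) Choose $n_k\in N(U_k,U_k)$ increasing. Then $\sum_k r_\nu(n_k)<\infty$. By the ergodic decomposition, $\sum_k r_\mu(n_k)<\infty$ for almost every ergodic component $\mu$ of $\nu$. So there is a rigid ergodic measure.

(2) If $(X,T)$ is weakly mixing, then $N(U_k,U_k)$ meets $N(U_k,T^{-1}U_k)$. Hence $N(U_k,U_k)$ contains consecutive integers $n$ and $n+1$. By the invariance of $\nu$,
\[
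r_\nu(1)=\int d(T^ny,T^{n+1}y)\,d\nu(y)\le r_\nu(n)+r_\nu(n+1)\le2^{1-k}.
\]
As $k$ is arbitrary, $\nu$-almost every point is fixed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ue}]
Part (1) follows from Theorem \ref{thm:main}(1) and the variational principle. If $\mu$ is not a point mass then there is no fixed point, and Theorem \ref{thm:main}(2) applies. If $\mu=\delta_p$ then $\overline d(x,p)=\int d(y,p)\,d\mu(y)=0$ for every $x$, so $\overline d$ vanishes identically.
\end{proof}

\section{Proof of Theorem \protect\ref{thm:sharp}}

The ``only if'' statements follow from Theorem \ref{thm:main}. For the converses we use sequences that follow orbits of $Y$ with rare interruptions. Inserting long words sparsely into a recurrent point is the method of \cite{LTY,GLZ}. Here the background sequence has to be an orbit of $Y$, and we control it with the maximal ergodic theorem.

Assume $\diam Y\le1$. Give $\mathcal A=Y\times\{0,1\}$ the maximum metric $d_{\mathcal A}$, and give $\mathcal A^{\Z_+}$ the metric $\rho(x,x')=\sum_i2^{-i-1}d_{\mathcal A}(x_i,x_i')$ and the shift $\sigma$. Then
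\begin{equation}\label{eq:rho}
\overline\rho(x,x')=\limsup_{N\to\infty}\frac1N\sum_{i<N}d_{\mathcal A}(x_i,x'_i).
\end{equation}
The map $\iota(y)=((S^iy,0))_{i\ge0}$ embeds $(Y,S)$ in this shift. Write $x_i=(y_i,a_i)$, and call the position $i$ a \textit{defect} of $x$ if $a_i=1$ or $y_{i+1}\ne Sy_i$.

\begin{lem}\label{lem:defect}
Let $X$ be the closure of a shift invariant family of sequences, each having at most $12\sqrt N$ defects in every interval of length $N$, for all $N$. If $\iota(Y)\subset X$, then $X$ is an enlargement of $Y$.
\end{lem}

\begin{proof}
The set $O$ of sequences with a defect at $0$ is open, so the bound holds throughout $X$. An invariant measure $\nu$ therefore satisfies $N\nu(O)\le12\sqrt N$ for all $N$. Hence $\nu$-almost every sequence has no defect, and such sequences lie in $\iota(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $\mu$ be a rigid measure on $Y$. Put $n_0=1$, and for $k\ge1$ choose $n_k\ge4n_{k-1}$ with $r_\mu(n_k)\le8^{-k}$. For $K\ge1$ let $F_K$ be the set of finite sums of distinct $n_k$ with $k\ge K$, including the empty sum $0$.

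Let $g_k(y)=\sup_N\frac1N\sum_{i<N}d(S^iy,S^{i+n_k}y)$. The maximal ergodic theorem gives $\mu\{g_k>2^{-k}\}\le4^{-k}$. Since $\sum_k2^{k-1}4^{-k}<1$, there is $y\in Y$ such that $g_k(S^my)\le2^{-k}$ for every $k$ and for each of the $2^{k-1}$ sums $m$ of distinct terms among $n_1,\dots,n_{k-1}$. Adding the summands of an element of $F_K$ in increasing order, we get
\begin{equation}\label{eq:IP}
\frac1N\sum_{i<N}d(S^{m+i}y,S^iy)\le2^{1-K}\qquad(m\in F_K,\ N\in\N).
\end{equation}
In particular $S^{n_k}y\to y$.

Choose $p_k\in Y$ so that every tail of $\{p_k\}$ is dense. Let $w_k$ be the word $p_k,Sp_k,\dots,S^{k-1}p_k$. Over the alphabet $Y\sqcup\{*,\bullet\}$ define words $B_k$ of length $n_k$ by
\[
B_1=\bullet\,*^{n_1-1},\qquad B_{k+1}=B_kB_kC_k,\qquad C_k=*^{n_k}\,w_k\,*^{n_{k+1}-3n_k-k}.
\]
Let $b=\lim B_k$. The symbol $\bullet$ occurs in $b$ exactly at the positions in $F_1$. Define $x\in\mathcal A^{\Z_+}$ by
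\[
x_i=(S^iy,0)\text{ if }b_i=*,\qquad x_i=(S^iy,1)\text{ if }b_i=\bullet,\qquad x_i=(b_i,0)\text{ if }b_i\in Y.
\]
Since $b$ begins with $B_kB_k$ and $S^{n_k}y\to y$, we have $\sigma^{n_k}x\to x$. So the orbit closure $X$ of $x$ is transitive. It contains $\iota(Y)$, because of the words $w_k$.

Let $N\ge2$ and take $k$ with $n_{k-1}<N\le n_k$, so that $2^{k-1}\le\sqrt N$. The sequence $b$ is a concatenation of pieces $B_k$ and $C_j$ ($j\ge k$), all of length at least $n_k$. An interval of length $N$ meets at most two of them. By induction $B_k$ has $3\cdot2^{k-1}-k-1$ letters other than $*$. So a piece $B_k$ holds at most $3\cdot2^k$ defects of $x$, while a piece $C_j$ holds at most three. The interval thus holds at most $12\sqrt N$ defects, and $X$ is an enlargement of $Y$ by Lemma \ref{lem:defect}.

If the interval starts at a position in $F_1$, then it starts in a piece $B_k$. As every $C_j$ with $j\ge k$ begins with $n_k$ stars, the interval then holds at most $6\sqrt N$ letters other than $*$. With \eqref{eq:IP} this gives
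\begin{equation}\label{eq:close}
\frac1N\sum_{i<N}d_{\mathcal A}\bigl((\sigma^mx)_i,\iota(y)_i\bigr)\le2^{1-K}+\frac6{\sqrt N}\qquad(m\in F_K).
\end{equation}

Let $U_K$ be the non-empty open set of points of $X$ with $a_0=a_{n_1}=\dots=a_{n_{K-1}}=1$. If $\sigma^mx\in U_K$, then $m$ and $m+n_k$ lie in $F_1$ for all $1\le k<K$. Expansions $\sum e_kn_k$ with digits $e_k\in\{0,1,2\}$ are unique, so $m\in F_K$. By density and continuity, \eqref{eq:close} holds with any point of $U_K$ in place of $\sigma^mx$. By \eqref{eq:rho}, $U_K$ has $\overline\rho$-diameter at most $2^{2-K}$. Hence $X$ is not mean sensitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $Sp=p$ and $\mathbf p=(p,0)$. Let $X_0$ be the set of $x\in\mathcal A^{\Z_+}$ such that:
\begin{enumerate}[(a)]
\item $y_0=p$, and $x_i=\mathbf p$ for all large $i$;
\item for all $N$, every interval of length $N$ holds at most $2\sqrt N$ defects;
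\item if $a_m=1$ then, for all $N$, at most $\sqrt N$ positions $i\in[m,m+N)$ have $x_i\ne\mathbf p$.
\end{enumerate}
Let $X$ be the closure of $\bigcup_{m\ge0}\sigma^mX_0$. The sequences $\mathbf p\,(y,0)\cdots(S^ky,0)\,\mathbf p^\infty$ lie in $X_0$. Hence $\iota(Y)\subset X$, and $X$ is an enlargement of $Y$ by Lemma \ref{lem:defect}.

If $x,x'\in X_0$, then $x''=x_0\cdots x_{L-1}x'$ lies in $X_0$ for all large $L$. Indeed, the junction creates no defect, and the numbers of defects and of letters other than $\mathbf p$ stay bounded as $L$ grows. An interval that meets both $x'$ and the non-trivial part of $x$ has length tending to infinity with $L$, so (b) and (c) persist. If $U\ni\sigma^mx$ and $V\ni\sigma^{m'}x'$ are open, the point $\sigma^mx''$ shows that $L+m'-m\in N(U,V)$ for all large $L$. So $X$ is mixing.

Condition (c) is closed and shift invariant, so it holds on $X$. The open set $\{x\in X\colon a_0=1\}$ contains $(p,1)\mathbf p^\infty$, and by (c) all its points are at $\overline\rho$-distance zero from $\mathbf p^\infty$. Hence $X$ is not mean sensitive.
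\end{proof}

\section{Proof of Theorem \protect\ref{thm:model}}

Throughout this section $(X,\mathcal X,\mu,T)$ is as in Theorem \ref{thm:model}. We discard invariant null sets without mention.

Donoso and Shao \cite{DS} obtain uniform rigidity by interpolating slowly between names along the columns of an Alpern tower, and we borrow this idea. The difficulty is that an average of two names with the right statistics need not have the right statistics. We therefore record all the requirements of the earlier stages in one condition that survives slow interpolation: being a pseudo-orbit of a periodic rotation. In this respect the scheme resembles that of Anosov and Katok \cite{AK}.

\begin{de}
A \textit{frame of period} $q\in\N$ is a space $P=(\R/q\Z)\times C$, where $C=[0,1]^{\mathcal I}$ for a finite non-empty set $\mathcal I$. We give $\widetilde P=\R\times C$ the maximum norm, write $\pi\colon\widetilde P\to P$ for the projection, and give $P$ the quotient metric $d$. Let $e=(1,0)$, and let $R\colon P\to P$ be the translation by $e$.

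A \textit{coding} is a triple $(P,\eta,Z)$, where $P$ is a frame, $0<\eta\le1/10$, and $Z\colon X\to P$ is a measurable map of finite range with $d(Z(Tx),RZ(x))\le\eta$ for all $x$. To it we attach the compact shift invariant set
\[
\Omega(P,\eta)=\{z\in P^{\Z}\colon d(z_{i+1},Rz_i)\le10\eta\text{ for all }i\}.
\]
For a function $f$ on $P^w$ we put $f_Z(x)=f(Z(x),\dots,Z(T^{w-1}x))$.
\end{de}

The theorem comes from iterating the following step.

\begin{prop}\label{prop:step}
Let $(P,\eta,Z)$ be a coding, $A\in\mathcal X$, $0<\ep<1$, and let $\mathcal F$ be a finite family of continuous functions $P^w\to[-1,1]$. For every sufficiently large term $n$ of the rigidity sequence there are a coding $(P',\eta',Z')$, with $P'$ of period $n$ and translation $R'$, and a continuous map $H\colon P'\to P$ with the following properties.
\begin{enumerate}[(i)]
\item Applied coordinatewise, $H$ maps $\Omega(P',\eta')$ into $\Omega(P,\eta)$.
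\item If $z\in\Omega(P',\eta')$ and $|i|\le2n$, then $d(Hz_i,H(R')^iz_0)\le\ep$.
\item If $z\in\Omega(P',\eta')$ and $f\in\mathcal F$, then
\[
\Bigl|\frac1n\sum_{i=0}^{n-1}f(Hz_i,\dots,Hz_{i+w-1})-\int f_Z\,d\mu\Bigr|\le\ep.
\]
\item There is a Borel map $\alpha\colon P'\to\{0,1\}$ such that $H\circ Z'=Z$ and $\alpha\circ Z'=1_A$ outside a set of measure less than $\ep$.
\item For some $m\in\N$, both $\{Z'\circ T^m=Z'\}$ and $\{Z'\circ T^{m+1}=Z'\}$ have positive measure.
\end{enumerate}
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $\{A_k\}$ list each member of a countable dense subset of the measure algebra infinitely often. Start with a frame $P_1$ of period $q_1=1$, with $\eta_1=1/10$ and $Z_1$ constant. We construct codings $(P_k,\eta_k,Z_k)$ of increasing periods $q_k$ and maps $H_k\colon P_{k+1}\to P_k$. For $j\le k$ write $H_{j,k}=H_j\circ\dots\circ H_{k-1}\colon P_k\to P_j$.

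Once $P_j$ is defined, fix for each $w$ a dense sequence $\{f_{j,w,l}\}_l$ in the unit ball of $C(P_j^w)$. For $j\ge2$ let $m_j$ be the integer in (v) for $Z_j$, and let $p_j>0$ be the smaller of the two measures there.

At stage $k$ we apply Proposition \ref{prop:step} to the $k$-th coding and the set $A_k$. The family $\mathcal F$ consists of the functions $f_{j,w,l}\circ H_{j,k}$ with $j,w,l\le k$, viewed on $P_k^k$. The number $\ep_k\le2^{-k}$ is chosen so that $\ep_k\le2^{-k-2}p_j$ for $2\le j\le k$ and
\begin{equation}\label{eq:mod}
d(u,u')\le2\ep_k\ \Longrightarrow\ d(H_{j,k}u,H_{j,k}u')\le2^{-k}\qquad(u,u'\in P_k,\ j\le k).
\end{equation}
Let $\Omega$ be the inverse limit of the spaces $\Omega(P_k,\eta_k)$ under the maps $H_k$, which exists by (i). Its points are arrays $z=(z^k_i)$, and the shift $\sigma$ in the index $i$ is a homeomorphism.

\textit{Uniform rigidity.} By (ii) and \eqref{eq:mod}, every $z\in\Omega$ satisfies $d(z^j_{i+q_{k+1}},z^j_i)\le2^{-k}$ for all $i$ and all $j\le k$. So $\Omega$ is uniformly rigid along $\{q_k\}_{k\ge2}$.

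\textit{Unique ergodicity.} Let $g(z)=f_{j,w,l}(z^j_0,\dots,z^j_{w-1})$. By (iii), for all large $k$ the integrals of $g$ against any two invariant measures differ by at most $2\ep_k$. So they are equal. These functions and their translates span a dense subspace of $C(\Omega)$.

\textit{Isomorphism.} By (iv) and the Borel--Cantelli lemma, for almost every $x$ and every $j$ the sequence $H_{j,k}Z_k(x)$ is eventually constant in $k$. Call its limit $W_j(x)$. Then $W_j=H_j\circ W_{j+1}$ and $\mu\{W_j\ne Z_j\}\le\sum_{k\ge j}\ep_k$. By (i), the formula $\Phi(x)=(W_j(T^ix))_{j,i}$ defines an equivariant measurable map $\Phi\colon X\to\Omega$. By (iv), $1_{A_k}$ agrees with a Borel function of $W_{k+1}$ outside a set of measure at most $\sum_{l\ge k}\ep_l\le2^{1-k}$. Thus $\Phi$ generates $\mathcal X$ modulo null sets, and it is an isomorphism onto $(\Omega,\Phi_*\mu)$. The support $\widehat X$ of $\Phi_*\mu$ is therefore a strictly ergodic, uniformly rigid model.

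\textit{Weak mixing.} For $j\ge2$ we have $\mu\{W_j\ne Z_j\}\le p_j/4$. So for each $m\in\{m_j,m_j+1\}$ the set $\{W_j\circ T^m=W_j\}$ has positive measure, and some $z\in\widehat X$ has $z^j_m=z^j_0$. By (ii) and \eqref{eq:mod}, the distance between two points of $\Omega$ with the same coordinate $z_0^j$ tends to zero uniformly as $j\to\infty$. Let $\varphi$ be a continuous eigenfunction on $\widehat X$ with eigenvalue $\lambda$. By minimality we may assume $|\varphi|=1$. Uniform continuity of $\varphi$ gives $\lambda^{m_j}\to1$ and $\lambda^{m_j+1}\to1$. Hence $\lambda=1$ and $\varphi$ is constant. So $\widehat X$ is weakly mixing.
\end{proof}

It remains to prove the proposition. In Step 1 we turn most $Z$-names of length $n$ into periodic pseudo-orbits that stay within a bounded distance of one straight line. In Step 2 we join these into a continuous family $H$ whose Lipschitz constant does not depend on $n$. Step 3 verifies the statistics, and Step 4 defines $Z'$.

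\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $q$ be the period of $P$. For $x\in X$ let $v(x)$ be the unique vector of norm at most $\eta$ such that $u+e+v(x)$ is a lift of $Z(Tx)$ whenever $u$ is a lift of $Z(x)$. Let $v_0$ be its first coordinate and $\beta=\int v_0\,d\mu$, so that $|\beta|\le\eta$. Write $\chi(t)=\min\{1,\max\{0,t\}\}$.

We fix all constants before choosing $n$. Put $\kappa=\ep/(300w)$. For $L\in\N$ let $B=\kappa\eta L$, and call $y\in X$ \textit{tame} if
\[
\Bigl|\sum_{i<m}(v_0(T^iy)-\beta)\Bigr|\le B/3\qquad(0\le m\le L).
\]
By the ergodic theorem we can fix $L$ so that $B\ge3q$ and the tame points have measure greater than $1-\kappa^2$. Put $\Lambda=30B/\kappa$. Fix an integer $K\ge10$ so large that $\gamma=20\Lambda/K$ is at most $\min\{\ep,\eta\}$, and that each $f\in\mathcal F$ changes by at most $\ep/2$ when its arguments move by at most $\gamma$. Put $M=\lceil K/\kappa\rceil$.

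From now on $n$ is a term of the rigidity sequence, large in terms of these data.

\medskip\textit{Step 1. Rows.}
Choose $D\in q\Z$ with $|D-n(1+\beta)|\le q$, and let $\ell(t)=(tD/n)e$ for $t\in\R$. For large $n$ we have $|D/n-1|\le\eta+q/n\le2\eta$.

To each $x\in X$ we attach a function $h_x$ on $\{0,\dots,n\}$. Suppose that $0\le j<\lfloor n/L\rfloor$ and $T^{jL}x$ is tame. Let $u_{jL}$ be the lift of $Z(T^{jL}x)$ with first coordinate in $[jLD/n,\,jLD/n+q)$, and continue along the block by $u_{i+1}=u_i+e+v(T^ix)$. For $i=jL+m$ with $0\le m\le L$ put
\[
h_x(i)=\chi\Bigl(\frac{\min\{m,L-m\}}{\kappa L}\Bigr)\,(u_i-\ell(i)).
\]
This vanishes at both ends of the block. At all other positions put $h_x(i)=0$.

On such a block, the first coordinate of $u_i-\ell(i)$ is at most $q+B/3+Lq/n\le B$ in modulus, and the other coordinates lie in $[0,1]$. The increments of $u_i-\ell(i)$ have norm at most $3\eta$. So those of $h_x$ have norm at most $3\eta+B/(\kappa L)=4\eta$. Extending $h_x$ periodically and then piecewise linearly, we obtain
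\begin{equation}\label{eq:h}
h_x\colon\R\to\widetilde P\quad\text{$n$-periodic and $4\eta$-Lipschitz, with }\|h_x\|\le B.
\end{equation}

Call $x$ \textit{good} if at most a proportion $\kappa$ of the points $T^{jL}x$, $0\le j<\lfloor n/L\rfloor$, are not tame, and
\begin{equation}\label{eq:good}
\Bigl|\sum_{i<m}f_Z(T^ix)-m\int f_Z\,d\mu\Bigr|\le\kappa n\qquad(0\le m\le n+1,\ f\in\mathcal F).
\end{equation}
By Markov's inequality and the ergodic theorem, the good points have measure at least $1-2\kappa$ when $n$ is large. If $x$ is good, then
\begin{equation}\label{eq:match}
\pi(\ell(i)+h_x(i))=Z(T^ix)\quad\text{for all but at most $5\kappa n$ integers }i\in[0,n).
\end{equation}
Indeed, the blocks that are not tame account for at most $\kappa n$ positions. The cut-off is less than $1$ at no more than $3\kappa L$ positions of each block. Fewer than $L\le\kappa n$ positions lie in no block.

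The \textit{row} of $x$ is the pair formed by $h_x$ and the word $(1_A(T^ix))_{0\le i<n}$. It is determined by the values of $Z$ and $1_A$ at $x,\dots,T^nx$. So the set $\mathcal R$ of rows of good points is finite. For $r\in\mathcal R$ fix a good point $x_r$ with row $r$, and write $h_r=h_{x_r}$. Fix also one row $*\in\mathcal R$.

\medskip\textit{Step 2. The map $H$.}
Let $P'=(\R/n\Z)\times[0,1]^{\mathcal R}$ and $\eta'=1/(Kn)$. For $s\in[0,1]$ and $\theta\in\R$ put
\[
\omega(s,\theta)=\chi\Bigl(\frac{(1+\kappa)s-\frac2n\dist(\theta,n\Z)}{\kappa}\Bigr).
\]
Then $\omega(0,\theta)=0$ and $\omega(1,\theta)=1$. The function $\omega$ is $(2/\kappa)$-Lipschitz in $s$, and it is $n$-periodic and $2/(\kappa n)$-Lipschitz in $\theta$. It also has the following property.
\begin{itemize}
\item[($\dagger$)] For fixed $s$, after removing from $[0,n]$ at most two intervals of total length at most $\kappa n$, we are left with at most three intervals. On each of them $\omega(s,\cdot)$ is identically $0$ or identically $1$.
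\end{itemize}
Define a continuous substitute for the integer part by
\[
\psi(\theta)=\lfloor\theta\rfloor+\omega(\theta-\lfloor\theta\rfloor,\theta).
\]
It fixes the integers, is $(4/\kappa)$-Lipschitz, and satisfies
\begin{equation}\label{eq:psi}
\psi(\theta+n)=\psi(\theta)+n,\qquad|\psi(\theta+1)-\psi(\theta)-1|\le2/(\kappa n).
\end{equation}
For $c\in[0,1]^{\mathcal R}$ let $s_r(c)=\max\{0,\,c_r-\max_{r'\ne r}c_{r'}\}$, an empty maximum being $0$. Each $s_r$ is $2$-Lipschitz, and for each $c$ at most one $s_r(c)$ is non-zero. Set
\[
\widetilde H(\theta,c)=\ell(\psi(\theta))+h_*(\psi(\theta))+\sum_{r\in\mathcal R}\omega(s_r(c),\theta)\,\bigl(h_r(\psi(\theta))-h_*(\psi(\theta))\bigr).
\]
For fixed $c$ this is $\ell(\psi(\theta))$ plus a convex combination of $h_*(\psi(\theta))$ and a single $h_r(\psi(\theta))$. So it lies in $\widetilde P$. Since $\widetilde H(\theta+n,c)=\widetilde H(\theta,c)+De$ and $D\in q\Z$, it induces a map $H\colon P'\to P$. If $\mathbf e_r$ denotes the $r$-th unit vector, then
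\begin{equation}\label{eq:vertex}
H(i,\mathbf e_r)=\pi(\ell(i)+h_r(i))\qquad(i\in\Z).
\end{equation}

When $c$ is replaced by $c'$, at most two terms of the sum change. By \eqref{eq:h}, $\widetilde H$ is thus $(16B/\kappa)$-Lipschitz in $c$. In $\theta$ its Lipschitz constant is at most $(2+4\eta)(4/\kappa)+4B/(\kappa n)$. Hence $H$ is $\Lambda$-Lipschitz.

If $z\in\Omega(P',\eta')$ and $|i|\le2n$, then $d(z_i,(R')^iz_0)\le10|i|\eta'\le20/K$. Therefore
\begin{equation}\label{eq:shadow}
d(Hz_i,H(R')^iz_0)\le\gamma\qquad(|i|\le2n),
\end{equation}
which proves (ii). Next let $\Delta=\psi(\theta+1)-\psi(\theta)$. By \eqref{eq:h} and \eqref{eq:psi},
\[
\|\widetilde H(\theta+1,c)-\widetilde H(\theta,c)-e\|\le\Bigl|\frac{\Delta D}n-1\Bigr|+4\eta\Delta+\frac{4B}{\kappa n}\le5\eta+O(1/n),
\]
where the implied constant depends only on $q$, $\kappa$ and $B$. For large $n$ this is at most $6\eta$. Applying \eqref{eq:shadow} to the shifts of $z$, we get
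\[
d(Hz_{i+1},RHz_i)\le d(Hz_{i+1},HR'z_i)+d(HR'z_i,RHz_i)\le\gamma+6\eta\le10\eta.
\]
This proves (i).

\medskip\textit{Step 3. Statistics.}
By \eqref{eq:shadow} and the choice of $K$, it suffices to prove (iii) with error $\ep/2$ for exact orbits $z_i=(\theta+i,c)$. These have period $n$, so we may assume $0\le\theta<1$. Then $\psi(\theta+i)=i+\omega(\theta,\theta+i)$.

Apply ($\dagger$) with $s=\theta$ and with $s=\max_rs_r(c)$. After removing at most $2\kappa n+4\le3\kappa n$ integers, $\{0,\dots,n-1\}$ splits into at most nine intervals $I$ with the following property. For each $I$ there are $r\in\mathcal R$ and $o\in\{0,1\}$ such that
\[
Hz_i=\pi(\ell(i+o)+h_r(i+o))\qquad(i\in I).
\]
By \eqref{eq:match}, $f(Hz_i,\dots,Hz_{i+w-1})=f_Z(T^{i+o}x_r)$ for all $i\in I$, apart from the last $w$ and at most $5w\kappa n$ others. That makes at most $6w\kappa n$ exceptions. By \eqref{eq:good}, the sum of $f_Z(T^{i+o}x_r)$ over $I$ is within $2\kappa n$ of $\#I\int f_Z\,d\mu$. The total error in the sum over $\{0,\dots,n-1\}$ is thus at most
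\[
6\kappa n+9(12w\kappa n+2\kappa n)\le132w\kappa n\le\ep n/2.
\]
This proves (iii).

\medskip\textit{Step 4. The map $Z'$.}
Let $E$ be the set of $y\in X$ such that $(Z,1_A)(T^{mn}y)\ne(Z,1_A)(y)$ for some $|m|\le M$. The map $(Z,1_A)$ has finite range and $M$ does not depend on $n$. By rigidity, $\mu(E)<\kappa$ for large $n$.

By Alpern's lemma there is a set $G$ with return times $Mn$ and $Mn+1$, each taken with positive measure. The sets $T^tG$, $0\le t<Mn$, are disjoint and have the same return times. Replacing $G$ by one of them, we may assume that the points of $G$ that are not good have measure at most $2\kappa/(Mn)$.

Let $x\in G$ have return time $Mn+b$, where $b\in\{0,1\}$. Let $r$ be the row of $x$ if $x$ is good, and $r=*$ otherwise. For $0\le i\le Mn+b$ define
\[
Z'(T^ix)=\Bigl(\,i-b\,\chi\Bigl(\frac{i-(M-K)n}{Kn}\Bigr)\bmod n,\ \ \chi\Bigl(\frac{\min\{i,Mn-i\}}{Kn}\Bigr)\mathbf e_r\Bigr).
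\]
The value is $(0,0)$ at both $i=0$ and $i=Mn+b$. So $Z'$ is well defined on $X$, and (v) holds with $m=Mn$. The map $Z'$ has finite range, and $d(Z'(Ty),R'Z'(y))\le1/(Kn)=\eta'$ for all $y$. Thus $(P',\eta',Z')$ is a coding.

For an integer $0\le i<n$ let $\alpha(i,\mathbf e_r)=1_A(T^ix_r)$, and let $\alpha=0$ elsewhere on $P'$. Suppose that
\begin{itemize}
\item $x\in G$ is good, with row $r$;
\item $Kn\le i\le(M-K)n$;
\item the residue $i'\in[0,n)$ of $i$ is not exceptional for $x$ in \eqref{eq:match};
\item $T^ix\notin E$.
\end{itemize}
Then $Z'(T^ix)=(i',\mathbf e_r)$. By \eqref{eq:vertex} and \eqref{eq:match}, $HZ'(T^ix)=Z(T^{i'}x)=Z(T^ix)$. Likewise $\alpha Z'(T^ix)=1_A(T^{i'}x)=1_A(T^ix)$. Since $\mu(G)\le1/(Mn)$, the four conditions exclude sets of measure at most $4\kappa$, $2\kappa$, $5\kappa$ and $\kappa$ respectively. As $12\kappa<\ep$, this proves (iv).
\end{proof}

\part{Applications}

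\section{Sensitivity of uniquely ergodic models}

Glasner and Weiss \cite{GW} showed that a transitive uniformly rigid system has a transitive extension that is not sensitive. We need a version of their construction that creates no new invariant measures.

\begin{prop}\label{prop:ae}
Let $S$ be a strictly ergodic, uniformly rigid homeomorphism of $Y$. Then $(Y,S)$ has a transitive enlargement that is not sensitive.
\end{prop}

\begin{proof}
Choose $n_k\in\N$ with $\sup_yd(S^{n_k}y,y)\le1/k$, growing so fast that
\[
n_{k+1}\ge4\sum_{j\le k}jn_j\qquad\text{and}\qquad n_{k+1}\ge k\prod_{j\le k}2j.
\]
For $m\in\Z$ let $\|m\|\in[0,\infty]$ be the infimum of $\sum|a_k|/k$ over all finite representations $m=\sum a_kn_k$ with $a_k\in\Z$. This function is symmetric and subadditive. Moreover $\|n_k\|\le1/k$ and $d(S^my,y)\le\|m\|$ for all $y$. Define $\zeta\in[0,1]^\Z$ by $\zeta_m=\max\{0,1-\|m\|\}$. Then $|\zeta_{i+m}-\zeta_i|\le\|m\|$ for all $i$ and $m$.

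Give $[0,1]^\Z$ the metric $\sup_i2^{-|i|}|\xi_i-\xi_i'|$. Consider $T=S\times\sigma$ on $Y\times[0,1]^\Z$ with the maximum metric. Fix $y\in Y$ and let $x=(y,\zeta)$. Then
\begin{equation}\label{eq:norm}
d(T^{i+m}x,T^ix)\le\|m\|\qquad(i,m\in\Z).
\end{equation}
So $x$ is recurrent, and the closure $X$ of its forward orbit is transitive.

For $0<\ep<1$ let $U=\{(y',\xi)\in X\colon\xi_0>1-\ep\}$, an open neighbourhood of $x$. If $T^mx\in U$ then $\|m\|<\ep$. By \eqref{eq:norm} and density, the orbit of every point of $U$ stays within $\ep$ of the orbit of $x$. Hence $X$ is not sensitive.

The support of $\zeta$ lies in $\Sigma=\{\sum a_jn_j\colon|a_j|<j\}$. Split these sums into the terms with $j\le k$ and those with $j>k$. The first part takes at most $\prod_{j\le k}2j$ values. Distinct values of the second part differ by at least $n_{k+1}/2$. So $\Sigma$ has upper Banach density at most $2/k$ for every $k$, that is, zero. It follows that every invariant measure of $X$ is carried by $Y\times\{0\}$, and so equals $\mu\times\delta_0$, where $\mu$ is the measure of $Y$. Its support $Y\times\{0\}$ lies in $X$, so $X$ is an enlargement of $Y$.
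\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Corollary \ref{cor:ue} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(1), suppose that the system is rigid. If it is a finite cycle, it is a non-sensitive model of itself. Otherwise Theorem \ref{thm:model} gives a strictly ergodic, uniformly rigid model. Proposition \ref{prop:ae} enlarges this to a transitive, uniquely ergodic model that is not sensitive.
\end{proof}

\section{The dichotomy for $E$-systems}

For Banach averages, a category argument makes Lemma \ref{lem:return} uniform over the whole space.

\begin{lem}\label{lem:banach}
Let $(X,T)$ be transitive and not Banach-mean sensitive. For every $\ep>0$ there are $N\in\N$ and a non-empty open set $V$ such that
\[
\frac1N\sum_{i<N}d(T^iz,T^{i+n}z)\le2\ep\qquad(z\in X,\ n\in N(V,V)).
\]
\end{lem}

\begin{proof}
The pseudometrics $d_N(x,y)=\sup_M\frac1N\sum_{i=M}^{M+N-1}d(T^ix,T^iy)$ are lower semicontinuous. Take a non-empty open set $U$ of $\widehat d$-diameter less than $\ep$, and a point $x_0\in U$. The closed sets $\{y\colon d_N(x_0,y)\le\ep\}$, $N\in\N$, cover $U$. By Baire's theorem one of them contains a non-empty open set $V$.

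If $n\in N(V,V)$, then $V\cap T^{-n}V$ contains a transitive point $y$, and $d_N(y,T^ny)\le2\ep$. This is the required inequality for all $z$ in the orbit of $y$. It extends to $X$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $\ep$, $N$ and $V$ be as in Lemma \ref{lem:banach}.

(1) Integrating gives $r_\mu(n)\le2\ep$ for every invariant measure $\mu$ and every $n$ in the infinite set $N(V,V)$. Now let $\ep\to0$.

(2) The set $V$ has positive measure for an invariant measure. So $N(V,V)$ has bounded gaps, by Khintchine's recurrence theorem. Take $L$ such that every interval $[m,m+L]\subset\Z_+$ meets it. Let $f$ be $1$-Lipschitz, and for $K\in\N$ put
\[
g=\frac1{KN}\sum_{k<K}\sum_{i<N}f\circ T^{k+i}.
\]
Then $\|g\circ T^n-g\|_\infty\le2\ep$ for $n\in N(V,V)$, and $\|g\circ T^j-g\|_\infty\le2L\|f\|_\infty/K$ for $0\le j\le L$. Hence
\[
\|g\circ T^m-g\|_\infty\le2\ep+2L\|f\|_\infty/K\qquad(m\ge0).
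\]
Evaluating at a transitive point, we see that the oscillation of $g$ on $X$ is at most $4\ep+4L\|f\|_\infty/K$. The functions $f$ and $g$ have the same integral against any invariant measure. Letting $K\to\infty$ and then $\ep\to0$ shows that all invariant measures agree on $f$.

Thus $(X,T)$ is uniquely ergodic. Its measure has full support, so it is minimal. By the dichotomy for minimal systems it is Banach-mean equicontinuous.
\end{proof}

\end{document}
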